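\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Rind}{R\!\operatorname{ind}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{subsection}

\begin{document}
\title[Tensor Invariants of Supergroups]{Tensor Invariants of Supergroups Depend on the Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B10, 20G05; Secondary 13A50, 20C30}

\begin{abstract}
We show that classical supergroups have tensor invariants in odd characteristic which do not come from characteristic zero. For $\GL(m|n)$ we prove that the dimension of the centralizer of $V^{\otimes r}$ is independent of the characteristic, for all $r$, if and only if $\min(m,n)\leq 1$. When $m,n\geq 2$ it jumps at every odd prime $p<m+n$. This decides the first step of a program proposed by Coulembier, Etingof, Kleshchev and Ostrik. For every odd prime $p$ we also find a jump for the periplectic supergroup of rank $(p+1)/2$. There the centralizer becomes larger than the whole marked Brauer algebra.
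\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a general linear, orthogonal or symplectic group with natural module $V$. Over the complex numbers, Schur and Brauer showed that $\End_G(V^{\otimes r})$ is spanned by permutations in the first case and by Brauer diagrams in the other two. De Concini and Procesi \cite{DP} proved the same in odd characteristic, and the dimension of the centralizer does not depend on the field.

In characteristic zero the theorem extends to supergroups. For $\GL(m|n)$ this is due to Sergeev \cite{Se} and to Berele and Regev \cite{BR}. For the periplectic supergroup $P(n)$, which preserves an odd bilinear form, the relevant algebra was found by Moon \cite{Mo}. Kujawa and Tharp \cite{KT} realized it as the marked Brauer algebra $B_r(0,-1)$, of dimension $(2r-1)!!$. They defined its action on $V^{\otimes r}$ over every field of characteristic other than two, and asked for the kernel and the image. In characteristic zero, Deligne, Lehrer and Zhang \cite{DLZ} proved that the image is the whole centralizer. Coulembier \cite{Co} described the kernel, and showed that it vanishes exactly when $r<\binom{n+2}{2}$.

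\subsection{}
Odd characteristic is different. Coulembier, Etingof, Kleshchev and Ostrik \cite{CEKO} discovered that permutations need not span the centralizer of $\GL(m|n)$. The reason is that a combination of permutations can act on $V^{\otimes r}$ by an integer matrix divisible by $p$. Dividing by $p$ then gives an invariant which may lie outside the span of the permutations.

Such an invariant is still the reduction of an invariant in characteristic zero. It is therefore possible that the diagrams have only been given the wrong integral form. The authors of \cite{CEKO} proposed to repair the First Fundamental Theorem in two steps: show that the dimension of the centralizer does not depend on the characteristic, and then describe the correct lattice. They carried this out for $\GL(2|1)$ with $p=3$ and $r=5$. By \cite[Theorem D]{CEKO}, the first step is equivalent to the statement that every invariant lifts to characteristic zero.

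\subsection{}
In this paper we determine for which general linear supergroups the first step is possible, and we show that it also fails for periplectic supergroups. Write $d_p(G,r)$ for the dimension of $\End_G(V^{\otimes r})$ in characteristic $p$, where $p$ is an odd prime or zero. One always has $d_p(G,r)\geq d_0(G,r)$.

Section~\ref{S:GL} treats $G=\GL(m|n)$. In Theorem~\ref{T:positive} we prove that
\[
d_p(G,r)=d_0(G,r)\quad\text{for all $p$ and $r$, if }\min(m,n)\leq 1.
\]
In Theorem~\ref{T:GL} we prove that
\[
d_p(G,r)>d_0(G,r)\quad\text{for all large $r$, if $m,n\geq 2$ and $2<p<m+n$.}
\]
The prime $3$ satisfies this condition whenever $m,n\geq 2$. Hence the invariants of $\GL(m|n)$ are characteristic free if and only if $\min(m,n)\leq 1$. For the proof we find two summands of $V^{\otimes r}$ which have no common constituent in characteristic zero, and study their socles modulo $p$. The choice of summands was suggested by the structure of Rouquier blocks of symmetric groups \cite{CT,EK}, although we use no results about those blocks.

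Section~\ref{S:P} treats the periplectic supergroup. In Theorem~\ref{T:P} we prove that, if $p=2n-1$ is prime, then
\[
d_p(P(n),r)>d_0(P(n),r)\quad\text{for all } r\geq \tbinom{n+2}{2}-2.
\]
For $r=\binom{n+2}{2}-2$ the right side is $(2r-1)!!$. So in this degree the centralizer is too large to be a quotient of the reduction of any integral form of the marked Brauer algebra. For example, $B_4(0,-1)$ has dimension $105$, while $\End_{P(2)}(V^{\otimes 4})$ has dimension at least $106$ in characteristic three. Here we detect the extra invariant in the cohomology of a vector bundle on a Veronese variety. The tools are the Duflo--Serganova functor \cite{DS,ES}, the Bernstein--Gelfand--Gelfand correspondence \cite{BGG}, and the translation functors of \cite{B+}.

An endomorphism which commutes with $G$ commutes with its Lie superalgebra. The two strict inequalities therefore also hold for the Lie superalgebra centralizers considered in \cite{KT}.

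\subsection{}
Several cases are not treated here. We prove nothing about $\GL(m|n)$ with $m,n\geq 2$ in characteristic $p\geq m+n$, or about orthosymplectic supergroups. We expect $P(n)$, for $n\geq 2$, to have invariants which do not lift at every odd prime $p<2n$, but our proof covers only $p=2n-1$. We also do not give generators for the invariants in the cases where they fail to lift. It would be interesting to know whether finitely many generators suffice.

\section{Reduction Modulo $p$}

\subsection{}
Throughout, $p$ is an odd prime and $k=\mathbb{F}_p$. We let $G$ be $\GL(m|n)$ or $P(n)$, defined over $\Z_p$, with even subgroup $G_0$, Lie superalgebra $\fg$, and natural module $V$. By a \emph{$G$-module} we mean a rational $G_0$-module with a compatible action of $\fg$. Over a field this is the same as a representation of the supergroup \cite{Mas}. We allow homomorphisms of both parities and do not distinguish a module from its parity shift.

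A \emph{lattice} is a $G$-module which is free of finite rank over $\Z_p$. For a lattice $M$ we put $M_k=M\otimes k$ and $M_\Q=M\otimes\Q_p$. The \emph{excess} of two lattices is
\[
\ex(M,M')=\dim\Hom_G(M_k,M'_k)-\dim\Hom_G(M_\Q,M'_\Q).
\]
Extension of the ground field does not change these dimensions, so
\[
\ex(V^{\otimes r},V^{\otimes r})=d_p(G,r)-d_0(G,r).
\]

\begin{lemma}\label{L:excess}
\begin{enumerate}
\item The excess is nonnegative and is additive in each argument.
\item If $\ex(M,M)=0$, then every direct summand of $M_k$ is the reduction of a direct summand of $M$.
\item For $r\geq 1$, the number $\ex(V^{\otimes r},V^{\otimes r})$ is a weakly increasing function of $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\Hom_G(M,M')$ is the kernel of a linear map whose formation commutes with base change. So $\Hom_G(M,M')\otimes k$ embeds in $\Hom_G(M_k,M'_k)$, with codimension $\ex(M,M')$. This gives (1), and (2) follows by lifting idempotents. For (3), note that $V$ is a direct summand of $V\otimes V^*\otimes V$. Hence $V^{\otimes r}\otimes (V^*)^{\otimes r}$ is a direct summand of $V^{\otimes (r+1)}\otimes (V^*)^{\otimes (r+1)}$.
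\end{proof}

\subsection{}\label{SS:tilting}
We use the following facts about a general linear group over a field \cite[II.4, II.E]{Ja}. Tensor products of copies of the natural module and its dual are tilting modules, as are their direct summands. A tensor product of modules with good filtrations has a good filtration. A module with a good filtration has no higher cohomology, and its space of highest weight vectors of any given weight has the dimension predicted by its character in characteristic zero.

For a partition $\nu$ of $r$ we write $\nu'$ for its transpose, $S^\nu$ for the Specht module of the symmetric group $\Sigma_r$, and $f^\nu$ for its dimension. If $\nu$ is $p$-regular, then $D^\nu$ is the simple head of $S^\nu$ over $k$. We have $[S^\nu:D^\nu]=1$. If $[S^\nu:D^\lambda]\neq 0$, then $\nu\unlhd\lambda$ in the dominance order, and $\nu$ and $\lambda$ have the same $p$-core.

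\section{The General Linear Supergroup}\label{S:GL}

\subsection{}\label{SS:GLsetup}
In this section $G=\GL(m|n)$. Let $X$ and $Y$ be the even and odd parts of $V$. Then $G_0=\GL(X)\times\GL(Y)$, and the odd part of $\fg$ is the sum of the abelian subalgebras $\fg_+=\Hom(Y,X)$ and $\fg_-=\Hom(X,Y)$. We write weights as $(\alpha|\beta)$ and grade modules by $|\alpha|$. The \emph{top} and \emph{bottom} of a module are its components of largest and smallest degree.

By \cite{BR,Se} we have
\[
V_\Q^{\otimes r}=\bigoplus_{\nu}S_\nu(V)\otimes S^\nu ,
\]
where $\nu$ runs over the partitions of $r$ with $\nu_{m+1}\leq n$, and the $S_\nu(V)$ are pairwise non-isomorphic simple modules. In particular $d_0(G,r)=\sum_\nu (f^\nu)^2$. The top of $S_\nu(V)$ has degree $\nu_1+\dots+\nu_m$. If $\nu_m\geq n\geq\nu_{m+1}$, then the top is the simple $G_0$-module with highest weight
\[
(\nu_1,\dots,\nu_m\,|\,\nu_1'-m,\dots,\nu_n'-m),
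\]
and $S_\nu(V)$ is freely generated over $\Lambda(\fg_-)$ by its top.

The supertranspose defines a duality on $G$-modules which preserves characters, and so fixes every simple module. The module $V_k^{\otimes r}$ is self-dual under the form for which the monomial basis is orthonormal. Since the simple $k\Sigma_r$-modules are self-dual, so is $V_k^{\otimes r}e$ for every idempotent $e\in k\Sigma_r$.

\subsection{}
We begin with the cases in which every invariant lifts.

\begin{theorem}\label{T:positive}
If $\min(m,n)\leq 1$, then $d_p(\GL(m|n),r)=d_0(\GL(m|n),r)$ for every odd prime $p$ and every $r$.
\end{theorem}

\begin{proof}
By symmetry we may assume that $n\leq 1$. Let $M=V_k^{\otimes r}$. For a weight $\gamma$, let $H_\gamma\subseteq M_\gamma$ be the space of vectors killed by all raising operators, including divided powers. Refine the dominance order on weights to a total order, and suppose that $f\in\End_G(M)$ kills all weight spaces above $\gamma$. Then $f(M_\gamma)\subseteq H_\gamma$. Moreover $f$ kills the images in $M_\gamma$ of the lowering operators, and these span the orthogonal complement of $H_\gamma$. Therefore
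\[
\dim\End_G(M)\leq\sum_\gamma(\dim H_\gamma)^2 .
\]

Let $\gamma=(\alpha|j)$, where $j=0$ if $n=0$. Let $W=X_k\oplus\langle w_1,\dots,w_j\rangle$ be a purely even space. Map $M_\gamma$ into $W^{\otimes r}$ by replacing the $j$ odd factors of a monomial by the antisymmetrization of $w_1\otimes\dots\otimes w_j$. This map is injective, and its image has weight $(\alpha,1^j)$. It commutes with the raising operators of $\GL(X)$, and its image is killed by the operators $w_{i+1}\mapsto w_i$. Expanding the antisymmetrization along $w_1$ shows that a vector killed by the odd simple raising operator is sent to a vector killed by the remaining simple raising operator of $\GL(W)$. The higher divided powers of the operators involving the $w_i$ vanish on this weight space.

So $H_\gamma$ embeds in the space of highest weight vectors of weight $(\alpha,1^j)$ in $W^{\otimes r}$. This space has dimension $f^\nu$ if $(\alpha,1^j)$ is a partition $\nu$, and is zero otherwise. Each $\nu$ with $\nu_{m+1}\leq n$ arises exactly once. Hence $d_p(G,r)\leq d_0(G,r)$, and equality follows from Lemma~\ref{L:excess}.
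\end{proof}

\subsection{}\label{SS:partitions}
For the rest of this section we assume that $m,n\geq 2$ and $p<m+n$. Choose an integer $s$ with
\[
\max(1,p-m)\leq s\leq\min(p-2,n-1),
\]
and put $a=m+s+1-p$ and $b=n-s$. Both are positive. The sets
\begin{align*}
A_+&=\{s+1,s+2,\dots,p-1\}\cup\{2p-1,3p-1,\dots,ap-1\},\\
A_-&=\{-p,1-p,\dots,s-1-p\}\cup\{-2p,-3p,\dots,-bp\}
\end{align*}
have $m-1$ and $n-1$ elements, respectively.

Call the integers $\nu_i-i+m-n$, for $i\geq 1$, the \emph{beads} of a partition $\nu$, and call the other integers its \emph{gaps}. A \emph{runner} is a residue class modulo $p$, which we label by $0,\dots,p-1$. Define three partitions as follows.
\[
\begin{array}{c|c|c}
 &\text{nonnegative beads}&\text{negative gaps}\\ \hline
\kappa& A_+&A_-\\
\lambda& A_+\cup\{s+p\}&A_-\cup\{s-p\}\\
\mu& A_+\cup\{s\}&A_-\cup\{s-2p\}
\end{array}
\]
The partition $\kappa$ is a $p$-core. A partition of
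\[
r=|\kappa|+2p
\]
has $p$-core $\kappa$ exactly when it is obtained from $\kappa$ by twice increasing a bead by $p$. The partitions $\lambda$ and $\mu$ are the two for which both moves take place on runner $s$. Each of them satisfies $\nu_m\geq n\geq \nu_{m+1}$. For example, when $m=n=2$ and $p=3$ we have
\[
\kappa=(3,1,1),\qquad \lambda=(5,4,2),\qquad \mu=(3,3,2,2,1),\qquad r=11.
\]

Changing the parity of $V$ identifies $\GL(m|n)$ with $\GL(n|m)$. It exchanges tops with bottoms, twists the action of $\Sigma_r$ by the sign, and transposes partitions. On the integers, transposition is the reflection $z\mapsto -1-z$, which exchanges beads with gaps. Thus $(m,n,s,\lambda,\mu)$ is replaced by $(n,m,p-1-s,\mu',\lambda')$. We refer to this as \emph{the symmetry}.

\begin{lemma}\label{L:block}
Let $\nu$ be a partition of $r$ with $p$-core $\kappa$.
\begin{enumerate}
\item If $\nu\lhd\lambda$, then $\nu_1+\dots+\nu_m<\lambda_1+\dots+\lambda_m$.
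\item If $\mu\unlhd\nu\unlhd\lambda$, then $\nu=\lambda$ or $\nu=\mu$.
\item The partition $\lambda$ is $p$-regular, and $[S^\mu:D^\lambda]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $a$ largest beads of $\lambda$ are $s+p$ and $2p-1,\dots,ap-1$. If $\nu$ were obtained using a move on a runner greater than $s$, its $a$ largest beads would have a larger sum. So if $\nu\unlhd\lambda$, all moves are on the runners $0,\dots,s$. If also $\nu\neq\lambda$, then every bead of $\nu$ on these runners is at most $s$. This proves (1). By the symmetry, $\nu\unrhd\mu$ implies that all moves are on the runners $s,\dots,p-1$. This proves (2).

The smallest gap of $\lambda$ is $-bp$, and every larger multiple of $p$ is also a gap. So no gap is followed by $p$ consecutive beads, and $\lambda$ is $p$-regular.

By the Jantzen--Schaper formula \cite{JM}, $[S^\mu:D^\lambda]$ vanishes if
\[
\sum_{\nu\rhd\mu}c_{\mu\nu}[S^\nu:D^\lambda]=0 .
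\]
Here $c_{\mu\nu}$ is, up to sign, the sum of $(-1)^{l(g)+l(h)}v_p(|g|)$ over the pairs of rim hooks $g$ of $\mu$ and $h$ of $\nu$ whose removal leaves the same partition, and $l$ denotes leg length. By (2), only $\nu=\lambda$ can contribute.

The beads of $\lambda$ and $\mu$ agree, except that $\lambda$ has $s+p$ and $s-2p$ where $\mu$ has $s$ and $s-p$. So there are two pairs of rim hooks. The first is given by the moves $s+p\to s$ and $s-p\to s-2p$, and has length $p$. The second is given by $s+p\to s-p$ and $s\to s-2p$, and has length $2p$. The second pair of moves passes over the same beads as the first, and in addition passes twice over each bead strictly between $s-p$ and $s$, and once over the bead $s-p$ of $\mu$. The two signs are therefore opposite, and $c_{\mu\lambda}=\pm(v_p(p)-v_p(2p))=0$.
\end{proof}

\subsection{}
A simple $G$-module is determined by its top, and also by its bottom; both are simple $G_0$-modules. For $\nu\in\{\lambda,\mu\}$, let $L^+(\nu)$ be the simple $G$-module over $k$ whose top has the same highest weight as the top of $S_\nu(V)$. Define $L^-(\nu)$ in the same way using bottoms. Let $E$ and $F$ be the products of the $mn$ matrix units in $\fg_+$ and $\fg_-$, respectively. Each of them commutes with $G_0$ up to a character.

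We compare tops and bottoms by odd reflections \cite[Lemma 4.2]{BK}. Start with the Borel subgroup for which $X$ precedes $Y$. For $j=1,\dots,n$ in turn, move the $j$th basis vector of $Y$ past the basis vectors of $X$ with indices $i=m,\dots,1$. Suppose that a simple module has highest weight $(\alpha|\beta)$ just before the step $(i,j)$. If $\alpha_i+\beta_j$ is zero in the ground field, the highest weight vector does not change. Otherwise the odd lowering operator gives the new highest weight vector, and the odd raising operator takes this to $\alpha_i+\beta_j$ times the old one.

It is convenient to record a weight $(\alpha|\beta)$ by the numbers
\[
x_i=\alpha_i-i+m-n,\qquad y_j=j-1-n-\beta_j ,
\]
and to add to each of them the number of steps in which it has already taken part. Then $\alpha_i+\beta_j=x_i-y_j$ just before the step $(i,j)$, and the rule becomes:
\begin{equation}\label{E:rule}
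\text{if $x_i=y_j$ in the ground field, increase both by $1$; otherwise change nothing.}
\end{equation}
For the top of $S_\lambda(V)$ or $S_\mu(V)$, the $x_i$ are the nonnegative beads in decreasing order and the $y_j$ are the negative gaps in increasing order. In characteristic zero \eqref{E:rule} changes nothing, so the same numbers record the bottom.

\begin{lemma}\label{L:reflections}
\begin{enumerate}
\item The top and the bottom of $S_\lambda(V)$ remain simple $G_0$-modules when reduced modulo $p$.
\item On the top of $S_\lambda(V)$, the operator $EF$ is a scalar of $p$-adic valuation one.
\item $L^+(\mu)\cong L^-(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bottom is a twist of the top by a character, so consider the top. By the linkage principle, the highest weight of a composition factor has $x$-coordinates with the same residues and the same sum as $A_+\cup\{s+p\}$. They are all greater than $s$, because this weight is dominated by the highest weight. Among sets of integers greater than $s$ with these residues, $A_+\cup\{s+p\}$ is the only one with the least sum. Similarly, among sets of negative integers with the given residues, $A_-\cup\{s-p\}$ is the only one with the greatest sum. So there is only one composition factor.

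(2) By the description of odd reflections above, the scalar is $\pm\prod_{i,j}(x_i-y_j)$. The elements of $A_+$ have residues greater than $s$, and those of $A_-$ have residues less than $s$. So the only factor divisible by $p$ is $(s+p)-(s-p)=2p$.

(3) Apply \eqref{E:rule} over $k$ to the beads and gaps of $\mu$. The gaps $-bp,\dots,-2p$ come first and change nothing. The gap $s-2p$ then increases each of the beads $s,s+1,\dots,p-1$ by one, and itself becomes $-p$. Next the gaps $-p,\dots,s-1-p$ in turn move the bead now at $p$ up to $p+s$, and each of them increases by one. The beads $2p-1,\dots,ap-1$ are never affected, because $s\leq p-2$. We end with the beads $A_+\cup\{s+p\}$ and the gaps $A_-\cup\{s-p\}$, which are those of $\lambda$.
\end{proof}

\subsection{}
Let $e\in\Z_p\Sigma_r$ be a primitive idempotent belonging to $D^\lambda$, and let $M=V^{\otimes r}e$. Then $S_\nu(V)$ occurs in $M_\Q$ with multiplicity $[S^\nu:D^\lambda]$. In particular $S_\lambda(V)$ occurs once. By Lemma~\ref{L:block}(1), the top of $M_\Q$ is the top of $S_\lambda(V)$.

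\begin{prop}\label{P:socle}
If $\ex(M,M)=0$, then $L^-(\lambda)$ is a submodule of $M_k$.
\end{prop}

\begin{proof}
Let $N=M\cap S_\lambda(V)$. This sublattice is pure, so $N_k\subseteq M_k$. Let $N^+$ and $N^-$ be its top and bottom. By Lemma~\ref{L:reflections}(1), each of the maps
\[
F:N_k^+\to N_k^-,\qquad E:N_k^-\to N_k^+
\]
is zero or bijective. By Lemma~\ref{L:reflections}(2), exactly one of them is bijective.

Suppose that $F$ is bijective. Every nonzero $\Lambda(\fg_-)$-submodule of $\Lambda(\fg_-)\otimes N_k^+$ meets $F\otimes N_k^+$. So the map $\Lambda(\fg_-)\otimes N_k^+\to N_k$ is injective, and it is bijective by comparison of dimensions. Hence every nonzero $G$-submodule of $N_k$ meets $N_k^-$, and therefore contains it. The submodule generated by $N_k^-$ is thus simple, and it is isomorphic to $L^-(\lambda)$.

Suppose instead that $E$ is bijective. The same argument shows that $N_k^+$ generates a submodule isomorphic to $L^+(\lambda)$. This is a proper submodule of $N_k$, because $FN_k^+=0$. Now $N_k^+$ is the whole top of $M_k$, so $L^+(\lambda)$ occurs only once as a composition factor of $M_k$. Since $M_k$ is self-dual, it follows that $L^+(\lambda)$ is a direct summand. By Lemma~\ref{L:excess}(2) it lifts to a direct summand of $M$. Over $\Q_p$ this summand contains the top of $M_\Q$, and hence contains $S_\lambda(V)$. This is impossible, since $\dim L^+(\lambda)<\dim N_k=\dim S_\lambda(V)$.
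\end{proof}

\begin{theorem}\label{T:GL}
Let $m,n\geq 2$ and let $p<m+n$ be an odd prime. Then
\[
d_p(\GL(m|n),r)>d_0(\GL(m|n),r)\qquad\text{for all } r\geq|\kappa|+2p .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{L:excess}(3) we may take $r=|\kappa|+2p$. Suppose that the two dimensions are equal. Then the excess of any two summands of $V^{\otimes r}$ is zero.

Let $M'$ be the summand which corresponds to $M$ under the symmetry. All constituents of $M_\Q$ and $M'_\Q$ have $p$-core $\kappa$. By Lemma~\ref{L:block}(3), those of $M_\Q$ satisfy $\nu\unlhd\lambda$ and $\nu\neq\mu$. By the symmetry, those of $M'_\Q$ satisfy $\nu\unrhd\mu$ and $\nu\neq\lambda$. Lemma~\ref{L:block}(2) now gives $\Hom_G(M_\Q,M'_\Q)=0$.

On the other hand, Proposition~\ref{P:socle} and self-duality show that $L^-(\lambda)$ is a quotient of $M_k$. By the symmetry, $L^+(\mu)$ is a submodule of $M'_k$. These simple modules are isomorphic by Lemma~\ref{L:reflections}(3). Hence $\Hom_G(M_k,M'_k)\neq 0$, a contradiction.
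\end{proof}

\section{The Periplectic Supergroup}\label{S:P}

\subsection{}
In this section $G=P(n)$ with $n\geq 2$. Let $X$ be the odd part of $V$, with basis $x_1,\dots,x_n$. The bilinear form identifies the even part of $V$ with $X^*$. We have $G_0=\GL(X)$, and the odd part of $\fg$ is the sum of the abelian subalgebras
\[
\fg_-=S^2X^*\subseteq\Hom(X,X^*),\qquad \fg_+=\Lambda^2X\subseteq\Hom(X^*,X).
\]
We grade modules by the center of $G_0$, so that $X$ has degree $1$ and $\fg_\pm$ has degree $\pm2$. We write $M(d)$ for the component of degree $d$.

For $0\leq t\leq n$, let $V_t$ be spanned by the last $t$ of the $x_i$ and their duals. It is the natural module of $P(t)\subseteq P(n)$. For $f\in\End_G(V^{\otimes r})$, let $f^{(t)}$ be obtained by restricting $f$ to $V_t^{\otimes r}$ and projecting back along the monomial basis. If $f$ is given by a marked Brauer diagram, then $f^{(t)}$ is given by the same diagram.

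Suppose that $\xi\in\fg_\pm$ is zero on $V_t$ and acts as a split exact differential on the span of the other basis vectors. Then the complex $(V^{\otimes r},\xi)$ is the direct sum of $V_t^{\otimes r}$ and a contractible complex, and $f^{(t)}$ is the map which $f$ induces on homology. In particular $f\mapsto f^{(t)}$ is multiplicative. So a summand $M$ of $V^{\otimes r}$ determines a summand $M^{(t)}$ of $V_t^{\otimes r}$, which is the homology of $\xi$ on $M$ for any such $\xi$. This is the Duflo--Serganova functor \cite{DS,ES}. We write $\fg'_\pm$ for the two odd subalgebras of $P(n-1)$.

\begin{lemma}\label{L:free}
Let $M$ be a summand of $V^{\otimes r}$ with $M^{(n-2)}=0$. Work over an extension of $k$ or of $\Q_p$. Then every $\xi\in\fg_-$ of rank at least two acts exactly on $M$, and $M^{(n-1)}$ is free over $\Lambda(\fg'_-)$.
\end{lemma}

\begin{proof}
We may assume that the field is algebraically closed. An element of $\fg_-$ of rank $t$ is then conjugate to $\sum_{i\leq t}(x_i^*)^2$, so its homology on $M$ is isomorphic to $M^{(n-t)}$. This vanishes for $t\geq 2$. In the same way, every nonzero element of $\fg'_-$ acts exactly on $M^{(n-1)}$. A finite dimensional module over an exterior algebra with this property is free \cite{AAH}.
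\end{proof}

\subsection{}
From now on we assume that $p=2n-1$. Put $\ell=\binom n2=\dim\fg_+$ and $\rho=(n-1,\dots,1,0)$. Let $Z$ be the Weyl module of $\GL(X)$ over $\Z_p$ with highest weight $\rho$. The hook lengths of $\rho$ are at most $2n-3$, so $\rho$ is a $p$-core. Hence $Z_k$ is simple, and the $\rho$-isotypic part of $X^{\otimes\ell}$ is a direct summand isomorphic to a sum of copies of $Z$. Note that $Z^*\otimes\det^{n-1}\cong Z$. Define
\[
K=U(\fg)\otimes_{U(\mathfrak{gl}(X)\oplus\fg_-)}Z^*=\Lambda(\fg_+)\otimes Z^*,
\]
where $\fg_-$ acts on $Z^*$ by zero.

For a dominant weight $\gamma$ of $\GL_{n-1}$, we call the integers $\gamma_i+n-1-i$ its \emph{beads}. Let $\Delta(\gamma)$ be the thick Kac module of $P(n-1)$ over $\Q_p$. It is freely generated over $\Lambda(\fg'_-)$ by the simple $\GL_{n-1}$-module of highest weight $\gamma$, on which $\fg'_+$ acts by zero.

\begin{lemma}\label{L:K}
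The lattice $K$ is a direct summand of $V^{\otimes\ell}$. We have $K^{(n-2)}=0$, and $K_\Q^{(n-1)}$ is the thick Kac module with beads $1,3,\dots,2n-3$.
\end{lemma}

\begin{proof}
Let $E$ be the product of a basis of $\fg_+$. It maps $(X^*)^{\otimes\ell}$ to $X^{\otimes\ell}$ by the antisymmetrized tensor product of the basis elements, so this map is nonzero modulo $p$.

Suppose that, over $\Q_p$, it maps the $\mu$-isotypic part of $(X^*)^{\otimes\ell}$ nontrivially to the $\nu$-isotypic part of $X^{\otimes\ell}$. Since $E$ commutes with $\Sigma_\ell$ and $X$ is odd, we have $\nu=\mu'$. Since $E$ commutes with $G_0$ up to $\det^{n-1}$, we have $\nu_i=n-1-\mu_{n+1-i}$. Thus $\mu'_i+\mu_j=i+j-2$ whenever $i+j=n+1$. The box $(j,i)$ cannot belong to $\mu$, so $\mu_j\leq i-1$ and $\mu_i'\leq j-1$. Both must be equalities, and hence $\mu=\nu=\rho$.

It follows that there are $G_0$-maps $\iota:Z^*\to(X^*)^{\otimes\ell}$ and $\pi:X^{\otimes\ell}\to Z$ for which $\pi E\iota$ is nonzero modulo $p$, and so is bijective. By Frobenius reciprocity they give $G$-maps
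\[
K\longrightarrow V^{\otimes\ell}\longrightarrow\Hom_{U(\mathfrak{gl}(X)\oplus\fg_-)}(U(\fg),Z).
\]
Modulo $p$ the composite is injective on $E\otimes Z_k^*$, which is the socle of $K_k$ over $\Lambda(\fg_+)$. The two outer lattices have the same rank, so the composite is an isomorphism. This proves the first claim.

Since $K$ is free over $\Lambda(\fg_+)$, the element $x_1\wedge x_2$ acts exactly on it. Hence $K^{(n-2)}=0$. By Lemma~\ref{L:free}, $K_\Q^{(n-1)}$ is free over $\Lambda(\fg'_-)$. Its degrees lie between $-\ell$ and $\ell$, and $\dim\fg'_-=\ell$, so all of its free generators have degree $\ell$. Finally $K(\ell)\cong Z$, so the component of degree $\ell$ of $K_\Q^{(n-1)}$ is the simple $\GL_{n-1}$-module with highest weight $(n-1,\dots,1)$.
\end{proof}

\subsection{}
We recall the translation functors of \cite[Sections 4 and 5.2]{B+}. There is a natural endomorphism $\Omega$ of the functor $-\otimes V$. On $V^{\otimes r}\otimes V$ it is an integral combination of marked Brauer diagrams which does not depend on $n$. In characteristic zero its eigenvalues are integers. After reindexing them by a translation and possibly a sign, the generalized eigenspaces $\Theta_c$ for $P(n-1)$ satisfy the following rule. The module $\Theta_c\Delta(\gamma)$ has a filtration by thick Kac modules, with one factor for each way of moving a bead of $\gamma$ from $c-1$ or from $c+1$ to the position $c$, provided this position is empty.

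If $L$ is a summand of $V^{\otimes r}$, then $L\otimes V$ splits over $\Z_p$ according to the residues of the eigenvalues of $\Omega$. Write $\overline\Theta_cL$ for the summand belonging to the residue of $c$, with the indexing just fixed. This operation commutes with $L\mapsto L^{(t)}$. Put $c_i=2n-2i$ and define
\[
M=\overline\Theta_{c_{2p}}\cdots\overline\Theta_{c_2}\overline\Theta_{c_1}K .
\]
This is a summand of $V^{\otimes(\ell+2p)}$, and $M^{(n-2)}=0$.

\begin{lemma}\label{L:M}
Over $k$ and over $\Q_p$ we have $M^{(n-1)}\cong\Lambda(\fg'_-)\otimes L(\gamma)$, where $L(\gamma)$ is a simple Weyl module for $\GL_{n-1}$. The beads of $\gamma$ are positive and their differences are less than $p$. They have the same residues as $1,3,\dots,2n-3$, and their sum is larger by $2p$.
\end{lemma}

\begin{proof}
First work over $\Q_p$. We claim that, just before $\overline\Theta_c$ is applied for $c=c_i$, we have a single thick Kac module whose beads have the residues
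\[
c-1,\ c-3,\ \dots,\ c-(2n-3).
\]
For $i=1$ this is Lemma~\ref{L:K}. None of these residues is $c$ or $c+1$, since $p=2n-1$. So exactly one move is possible: the bead of residue $c-1$ increases by one. As $c\equiv(c-2)-(2n-3)$, the claim follows for the next step.

The beads move in cyclic order from the largest to the smallest, so their differences never exceed $2n-3$. After $2p$ steps the residues are the original ones and the sum has grown by $2p$. Thus $M_\Q^{(n-1)}=\Delta(\gamma)$ with $\gamma$ as stated.

The module $M_k^{(n-1)}$ has the same character, and it is free over $\Lambda(\fg'_-)$ by Lemma~\ref{L:free}. So it is freely generated by its component of largest degree, which has the Weyl character of $\gamma$. This component is simple because $\gamma$ lies in the fundamental alcove.
\end{proof}

\subsection{}
We need one computation for $G_0=\GL_n$ over $k$. It is a variant of Parker's calculation of good filtration dimensions \cite{Pa}. Let $B$ be the group of lower triangular matrices, and let $\Rind$ denote derived induction from $B$ to $G_0$.

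\begin{lemma}\label{L:Ext}
Let $\theta$ be a weight in the fundamental alcove and let $\nu$ lie in its orbit under the affine Weyl group. Write $\nu+\rho=(z_1,\dots,z_n)$, suppose that $z_i-z_j<p$ for all $i<j$, and put
\[
d=\sum_{i<j}\Big\lceil\frac{z_j-z_i}{p}\Big\rceil .
\]
Then $\Ext^i_{G_0}(L(\theta),\Rind\nu)$ is one-dimensional for $i=d$ and zero for $i>d$.
\end{lemma}

\begin{proof}
A shortest gallery from the fundamental alcove to the alcove of $\nu$ has $d$ steps. By the hypothesis on $\nu$, each step passes from a weight $\nu^+$ in the orbit to a lower weight $\nu^-$. If $\Xi$ is the corresponding wall-crossing functor, there is a distinguished triangle \cite[II.7.11--7.13]{Ja}
\[
\Rind\nu^-\longrightarrow\Xi\,\Rind\nu^+\longrightarrow\Rind\nu^+\longrightarrow{}.
\]
If $T$ is a tilting module, then so is $\Xi T$, and all summands of $\Xi T$ have dimension divisible by $p$ \cite[II.E.11--E.12]{Ja}. The dimension of $L(\theta)$ is prime to $p$, so $L(\theta)$ is not a summand of $\Xi T$.

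We start from the tilting module $\Rind\theta=L(\theta)$ and take a shifted mapping cone at each step. This represents $\Rind\nu$ by a bounded complex $T^\bullet$ of tilting modules in degrees at most $d$. Moreover $T^d=L(\theta)$, and no other term has $L(\theta)$ as a summand. The complex $\Hom_{G_0}(L(\theta),T^\bullet)$ computes the required groups. Its last term is $k$. Its last differential is zero, since otherwise $L(\theta)$ would be a summand of $T^{d-1}$.
\end{proof}

\subsection{}
We can now compute the excess of the two summands.

\begin{prop}\label{P:KM}
We have $\ex(K,M)=1$.
\end{prop}

\begin{proof}
We work over $k$ and over $\Q_p$ at the same time, and omit the subscripts. Let $\PP$ be the projective space of lines in $\fg_-$. Following \cite{BGG}, consider the bounded $G_0$-equivariant complex of sheaves on $\PP$ with terms
\[
\mathcal M^j=M(-\ell-2j)\otimes\OO(j),\qquad j\in\Z,
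\]
whose differential at the point $[\xi]$ is the action of $\xi$. Let $C$ be the complex of invariant global sections of $Z\otimes\mathcal M$. Thus
\[
C^j=\big(Z\otimes M(-\ell-2j)\otimes S^j(\fg_-^*)\big)^{G_0}\qquad (j\geq 0),
\]
and
\[
H^0(C)=\Hom_{G_0}(Z^*,M^{\fg_-})=\Hom_G(K,M).
\]
The modules $Z$ and $M(d)$ are tilting, and $S^j(\fg_-^*)\cong S^j(S^2X)$ has a good filtration \cite{Bo}. So each $C^j$ has the same dimension over both fields, and the two Euler characteristics of $C$ agree. It is therefore enough to prove that
\begin{equation}\label{E:goal}
H^1(C_k)=k,\qquad H^i(C_k)=0\ \ (i\geq 2),\qquad H^i(C_\Q)=0\ \ (i\geq 1).
\end{equation}

Let $\mathbb H^i=H^i\big(G_0,Z\otimes R\Gamma(\PP,\mathcal M)\big)$. We first compare these groups with the cohomology of $C$. Put $h=\dim\fg_-=\ell+n$. Apart from global sections, the terms of $\mathcal M$ contribute only through $H^{h-1}(\PP,\OO(j))$ with $j\leq -h$. Up to a character, this is the dual of $S^{-j-h}(\fg_-^*)$. The degrees of $M$ are at most $\ell+2p$, so $\mathcal M^j\neq 0$ implies that $-j-h\leq p-n<p$. Hence the symmetric powers which occur here are summands of tensor powers, and are tilting. There is thus no higher $G_0$-cohomology in any term, and the additional terms lie in total degree $j+h-1\leq -1$. It follows that
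\begin{equation}\label{E:compare}
H^i(C)\cong\mathbb H^i\qquad\text{for } i\geq 1.
\end{equation}

Next we find the cohomology sheaves of $\mathcal M$. By Lemma~\ref{L:free} they are supported on the Veronese variety of forms of rank one. This is the orbit of $[\xi_0]$, where $\xi_0=(x_1^*)^2$. The stabilizer of $[\xi_0]$ is the parabolic subgroup $H\supseteq B$ with Levi factor $\GL_1\times\GL_{n-1}$. Completing the square identifies the chart $\xi(x_1,x_1)\neq 0$ with the product of the opposite unipotent radical and the slice $\xi_0+\fg'_-$. The slice meets the Veronese variety only at $\xi_0$.

Over the slice, the complex $(V,\xi_0+\xi')$ is the direct sum of $(V_{n-1},\xi')$ and a contractible complex. Taking tensor powers and applying the idempotent which defines $M$, we see that $\mathcal M$ has the same cohomology on the slice as $M^{(n-1)}\otimes\OO_{\fg'_-}$. By Lemma~\ref{L:M} the latter is a Koszul complex. Its only cohomology is $\Lambda^{\ell}(\fg'_-)\otimes L(\gamma)$, supported at the reduced origin. This space has degree $(\ell+2p)-2\ell$, so it lies in the term with $j=-p$.

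Consequently $\mathcal M$ has a single nonzero cohomology sheaf. It lies in degree $-p$ and is a homogeneous vector bundle on $G_0/H$. The character of $\Lambda^\ell(\fg'_-)$ is $\det^{-n}$, and the fiber of $\OO(-p)$ at $[\xi_0]$ has weight $(-2p,0,\dots,0)$. So the fiber of the bundle is the simple $H$-module with highest weight
\[
\nu=(-2p,\ \gamma_1-n,\ \dots,\ \gamma_{n-1}-n).
\]
By Kempf's vanishing theorem for $H$, this module is obtained from $\nu$ by derived induction from $B$ to $H$. Hence
\begin{equation}\label{E:Ext}
\mathbb H^i\cong\Ext^{i+p}_{G_0}(Z^*,\Rind\nu).
\end{equation}

Let $\theta$ be the highest weight of $Z^*$. Add $n-1$ to every coordinate of $\theta+\rho$ and of $\nu+\rho$. The first becomes $(2n-2,\dots,2,0)$, so $\theta$ lies in the fundamental alcove. The second becomes $(z_1,\dots,z_n)$, where $z_1=2n-2-2p$, and $z_2,\dots,z_n$ are the beads of $\gamma$ decreased by one. Over $\Q_p$ the groups \eqref{E:Ext} all vanish by Bott's theorem, because $z_1<0$.

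By Lemma~\ref{L:M}, the numbers $z_2,\dots,z_n$ are obtained from $0,2,\dots,2n-4$ by adding multiples of $p$ with total $2p$. They are nonnegative and their differences are less than $p$. So $\nu$ lies in the affine Weyl group orbit of $\theta$ and satisfies the hypothesis of Lemma~\ref{L:Ext}. Only the pairs $(1,j)$ contribute to $d$. For $z\in\{0,2,\dots,2n-4\}$ we have $\lceil (z-z_1)/p\rceil=2$, and the added multiples of $p$ contribute a further $2$. Therefore
\[
d=2(n-1)+2=p+1 .
\]
Over $k$, Lemma~\ref{L:Ext} and \eqref{E:Ext} now give $\mathbb H^1=k$ and $\mathbb H^i=0$ for $i\geq 2$. Together with \eqref{E:compare} this proves \eqref{E:goal}.
\end{proof}

\begin{theorem}\label{T:P}
Let $p$ be an odd prime, let $n=(p+1)/2$, and put $r_0=\binom{n+2}{2}-2$. Then
\[
d_p(P(n),r)>d_0(P(n),r)\qquad\text{for all } r\geq r_0 .
\]
In particular, $d_p(P(n),r_0)$ is greater than the dimension $(2r_0-1)!!$ of the marked Brauer algebra $B_{r_0}(0,-1)$.
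\end{theorem}

\begin{proof}
The lattices $K$ and $M$ are summands of $V^{\otimes\ell}$ and $V^{\otimes(\ell+2p)}$. The bilinear form identifies $V$ with its dual, and $\ell+p=r_0$. So Proposition~\ref{P:KM} and Lemma~\ref{L:excess}(1) give
\[
\ex(V^{\otimes r_0},V^{\otimes r_0})=\ex(V^{\otimes\ell},V^{\otimes(\ell+2p)})\geq 1 .
\]
The first claim now follows from Lemma~\ref{L:excess}(3). In characteristic zero the map $B_r(0,-1)\to\End_{P(n)}(V^{\otimes r})$ is an isomorphism for $r<\binom{n+2}{2}$ by \cite{Co,DLZ}. This gives the second claim.
\end{proof}

\end{document}
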